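\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{framed}
\usepackage{natbib}
\usepackage{hyperref}

\def\P{\mathbb P}
\def\Z{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Tail-dependence matrices, graph colorings, and NP-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0cm
\parskip4pt

\maketitle

\begin{abstract}
Jan{\ss}en, Neblung and Stoev proved that it is NP-complete to decide whether a given matrix is the tail-dependence matrix of a random vector. Their proof relates this question to the $\ell_1$-embeddability of finite metric spaces, whose hardness is then taken from the literature.

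We give a short and direct proof. A graph with vertex set $V$ is turned into an explicit matrix of order $3|V|+2$, and a counting argument shows that this is a tail-dependence matrix exactly when the graph is $3$-colorable. No results on metrics, cuts or correlation polytopes are used. The proof gives NP-completeness in the strong sense, and the hardness of $\ell_1$-embeddability follows as a corollary.
\end{abstract}

\section{Introduction}\label{sec:intro}

The tendency of two risks to be extreme at the same time is commonly summarized by a single number. For a random vector $X=(X_i)_{1\le i\le p}$ with continuous marginal distribution functions $F_i$, this is the tail-dependence coefficient
\begin{equation}\label{e:classic}
\lambda_X(i,j)=\lim_{u\uparrow 1}\P[F_i(X_i)>u \mid F_j(X_j)>u].
\end{equation}
When all these limits exist, they form the \emph{tail-dependence matrix}, or \emph{TD matrix}, of $X$. If the coefficients are estimated or specified one pair at a time, there need not be any random vector that has all of them. The \emph{tail-dependence realization (TDR) problem} asks whether there is one.

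The set of TD matrices was described by \cite{ehw} and \cite{fss}. \cite{st} observed that the TDR problem is in NP and conjectured that it is NP-complete. The conjecture was proved by \citet[Theorem 5.4]{jns}, and our aim is to give a simpler proof of their theorem.

The proof of \cite{jns} identifies the spectral distances of max-stable vectors with $L^1$-embeddable semi-metrics, decomposes the latter into cuts, and standardizes the margins by rescaling with a factor exponential in $p$. The hardness itself comes from the NP-completeness of $\ell_1$-embeddability \citep{ad}, which is a substantial result in its own right. As reviewed by \cite{cfgll}, the classical route to it uses the equivalence of separation and membership provided by the ellipsoid method. The many-one reductions in the latter paper start instead from the hardness of membership in the correlation polytope, which \cite{pit} derived from one-in-three satisfiability.

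We replace this whole chain by one reduction from graph $3$-colorability. The idea is as follows. A TD matrix records the pairwise inclusion weights of a family of exceedance sets. We take one index for each vertex--color pair and put a zero wherever two such pairs contradict each other, so that every exceedance set describes a proper partial coloring. Two further indices single out a subfamily of so little weight that each of its members must color \emph{all} vertices. The apparent obstacle is that the remaining entries must be written down without knowing a coloring. However, we can simply give all of them the same value: any shortfall is made up by two-element sets, and these leave the distinguished subfamily untouched.

Several ingredients are familiar. Encoding the colorings of a graph $G$ as independent sets of the Cartesian product $G\,\square\,K_3$ is classical, and averaging over permutations of the colors is folklore in hardness proofs for marginal problems. Padding with pairs and singletons is the usual way to decompose a non-negative diagonally dominant matrix \citep{kay}. The closest reductions that we know of are those of \cite{kmm} and \cite{cfgll}. The former use vanishing intersection probabilities to force independent sets, in a reduction from fractional coloring which leaves the other pairs unspecified. The latter use an extra index to fix the total weight of a decomposition, in matrices whose diagonal is not constant. The analogous problem with integer weights was shown to be NP-complete by \cite{chv}. Our contribution is the matrix \eqref{e:M} below, which is fully specified, has constant diagonal, and yields a coloring from any decomposition with real weights.

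{\em Outline of the paper:} Section~\ref{sec:sets} recalls the description of TD matrices by weighted sets. Section~\ref{sec:color} contains the reduction, and Section~\ref{sec:NP} deduces the theorem. Two standard arguments are written out in Appendix~\ref{sec:proofs}. The proof of the theorem quotes only three textbook facts: the NP-completeness of $3$-colorability, Carath\'eodory's theorem, and the polynomial running time of Gaussian elimination.

\section{Max-stable vectors and exceedance sets}\label{sec:sets}

Let $I$ be a finite index set. A random vector $X=(X_i)_{i\in I}$ with non-negative components is \emph{simple max-stable} if, for every $n$, the componentwise maximum of $n$ independent copies of $X$ has the law of $nX$. As in \cite{jns}, the tail-dependence coefficients of such a vector are
$$
\lambda_X(i,j):=\lim_{n\to\infty} n\P[X_i>n,\ X_j>n],\qquad i,j\in I.
$$
If $\lambda_X(i,i)=1$ for all $i$, then the margins are standard $1$-Fr\'echet, i.e., $\P[X_i\le x]=e^{-1/x}$ for $x>0$, and this definition agrees with \eqref{e:classic}.

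\begin{definition}
A matrix $M=(M_{i,j})_{i,j\in I}$ is \emph{decomposable} if there are \emph{weights} $\beta(J)\ge 0$, $\emptyset\neq J\subset I$, such that
\begin{equation}\label{e:dec}
M_{i,j}=\sum_{J\,:\, i,j\in J}\beta(J)\qquad\mbox{for all } i,j\in I.
\end{equation}
The weight of a family of sets is the sum of the weights of its members.
\end{definition}

In terms of indicator vectors, \eqref{e:dec} reads $M=\sum_J\beta(J)1_J1_J^\top$. Multiplying $M$ by a positive constant does not affect decomposability.

\begin{prop}\label{p:sets}
A matrix $L$ equals $(\lambda_X(i,j))_{i,j\in I}$ for some simple max-stable vector $X$ if and only if it is decomposable.
\end{prop}

This is well known, see \citet[Theorem 3.3]{ehw}, \cite{fss} and \citet[Proposition 3.4]{jns}. A proof from the definitions takes a few lines and is given in Appendix~\ref{sec:proofs}.

\section{Graph colorings via exceedance sets}\label{sec:color}

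In this section we encode a graph in a matrix. Let $G=(V,E)$ be a finite simple graph with $V\ne\emptyset$. It is \emph{$3$-colorable} if it has a \emph{proper coloring}, that is, a map $f:V\to\Z_3$ with $f(u)\neq f(v)$ for all $\{u,v\}\in E$. Put
$$
W:=V\times\Z_3\qquad\mbox{and}\qquad N:=|W|=3|V|.
$$
Two distinct elements $(u,c)$ and $(v,c')$ of $W$ \emph{conflict} if $u=v$, or if $\{u,v\}\in E$ and $c=c'$. Otherwise they are \emph{compatible}. Add two new indices $a$ and $b$, and define a symmetric matrix $M=M(G)$ on $I:=W\cup\{a,b\}$ as follows. All diagonal entries equal $N$, and for distinct $w,w'\in W$,
\begin{equation}\label{e:M}
M_{a,b}=N-3,\qquad M_{a,w}=1,\qquad M_{b,w}=0,\qquad
M_{w,w'}=\begin{cases}0, & \mbox{if $w,w'$ conflict,}\\ 1, & \mbox{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{p:color}
The matrix $M(G)$ is decomposable if and only if $G$ is $3$-colorable.
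\end{prop}

\begin{proof}
(`only if') Suppose that \eqref{e:dec} holds. Because of the zeros in \eqref{e:M}, a set of positive weight cannot contain a conflicting pair, nor can it contain both $b$ and an element of $W$. Consider the family
$$
{\cal J}:=\{J\subset I\,:\,\beta(J)>0,\ a\in J,\ b\notin J\}.
$$
Its weight is $M_{a,a}-M_{a,b}=3$. For $w\in W$, every set of positive weight that contains $a$ and $w$ belongs to ${\cal J}$, so the subfamily ${\cal J}_w:=\{J\in{\cal J}: w\in J\}$ has weight $M_{a,w}=1$.

For each vertex $v$, the subfamilies ${\cal J}_{(v,0)},{\cal J}_{(v,1)},{\cal J}_{(v,2)}$ are disjoint, since their indices conflict. Their weights add up to $3$, so they partition ${\cal J}$. Now fix any $J\in{\cal J}$. For each $v$, it contains $(v,c)$ for exactly one color $c=:f(v)$. The coloring $f$ is proper because $J$ contains no conflicting pair.

(`if') Let $f$ be a proper coloring. The three sets
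$$
S_k:=\{(v,f(v)+k)\,:\,v\in V\},\qquad k\in\Z_3,
$$
partition $W$, and none of them contains a conflicting pair. Assign
\begin{itemize}
\item weight $1$ to each of the three sets $S_k\cup\{a\}$,
\item weight $1$ to each compatible pair $\{w,w'\}$ that is not contained in any $S_k$,
\item weight $N-3$ to $\{a,b\}$.
\end{itemize}
Each pair $\{a,w\}$ and each compatible pair lies in exactly one of the listed sets, and that set has weight $1$. The pairs $\{b,w\}$ and the conflicting pairs lie in none, and $\{a,b\}$ lies only in the last. Hence \eqref{e:dec} holds off the diagonal. The listed sets containing $a$ have total weight $N$, those containing $b$ have total weight $N-3$, and those containing a given $w\in W$ have total weight at most $1+(|W|-1)=N$. So non-negative weights on the singletons bring every diagonal entry up to $N$. All other sets get weight $0$.
\end{proof}

\section{Computational complexity of the realization problem}\label{sec:NP}

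We now turn to the decision problem, in the formulation of \cite{jns}. As usual, the entries of the input are rational numbers written in binary.

\begin{framed}
\underline{Tail-dependence realization (TDR) problem}
\begin{itemize}
\item Input: A symmetric $p\times p$ matrix $L$ with non-negative entries and unit diagonal.
\item Output: ``Yes'' if some simple max-stable vector $X$ has $\lambda_X(i,j)=L_{i,j}$ for all $i,j$, and ``no'' otherwise.
\end{itemize}
\end{framed}

\begin{theorem}\label{t:main}
The TDR problem is NP-complete. It remains so for matrices of order $p=N+2$ whose off-diagonal entries lie in $\{0,\,1/N,\,1-3/N\}$. In particular, it is NP-complete in the strong sense.
\end{theorem}

\begin{proof}
{\it NP-hardness:} Deciding whether a graph is $3$-colorable is NP-complete \citep{gjs}. Given a graph $G$, the matrix $L:=M(G)/N$ can be computed in polynomial time, has unit diagonal, and is of the stated form. By Propositions~\ref{p:sets} and~\ref{p:color}, the answer for $L$ is ``yes'' if and only if $G$ is $3$-colorable. All numerators and denominators in $L$ are at most $p$, so the hardness holds in the strong sense.

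{\it Membership in NP:} This is the usual argument, cf.\ \cite{st}. Carath\'eodory's theorem states that a non-negative combination of vectors is a non-negative combination of linearly independent ones among them \citep[Corollary 7.1i]{sch}. By Proposition~\ref{p:sets}, the answer for $L$ is therefore ``yes'' if and only if
$$
L=\sum_{k=1}^m \beta_k 1_{J_k}1_{J_k}^\top
$$
for some $\beta_k\geq 0$ and some linearly independent matrices $1_{J_k}1_{J_k}^\top$, so that $m\le p^2$. The list $J_1,\ldots,J_m$ serves as a certificate. Indeed, Gaussian elimination checks in polynomial time \citep[Theorem 3.3]{sch} that this rational linear system has a unique solution $(\beta_k)$ and that the solution is non-negative.
\end{proof}

\begin{remark}
The theorem is unchanged if one allows arbitrary random vectors with continuous margins and uses \eqref{e:classic}. The `only if' part of the proof of Proposition~\ref{p:sets} does not use max-stability, and it applies to the vector $(1/(1-F_i(X_i)))_{i\in I}$. Thus both versions of the problem have the same positive instances.
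\end{remark}

Finally, the same matrix gives back the hardness result on which the proof of \cite{jns} rests. A finite metric space is \emph{$\ell_1$-embeddable} if it is isometric to a subset of $(\mathbb R^m,\|\cdot\|_{\ell_1})$ for some $m$.

\begin{cor}\label{c:l1}
It is NP-hard to decide whether a metric on $q$ points is $\ell_1$-embeddable, even if all distances are integers not exceeding $2q$.
\end{cor}

The deduction, which uses the standard covariance mapping \citep[Section 5.2]{dl}, can be found in Appendix~\ref{sec:proofs}.

\appendix
\section{Proofs of auxiliary results}\label{sec:proofs}

\subsection{Proof for Section \ref{sec:sets}}

\begin{proof}[Proof of Proposition \ref{p:sets}]
(`only if') Let $\Theta_n:=\{i: X_i>n\}$ be the exceedance set of $X$ at level $n$, and put $\beta_n(J):=n\P[\Theta_n=J]$ for non-empty $J\subset I$. Then, for all $i,j\in I$,
$$
\sum_{J\,:\,i,j\in J}\beta_n(J)=n\P[X_i>n,\ X_j>n]\to L_{i,j},\qquad\mbox{as } n\to\infty.
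$$
The cases $i=j$ show that each of the finitely many non-negative sequences $(\beta_n(J))_n$ is bounded. Their limits along a common convergent subsequence decompose $L$.

(`if') Given weights $\beta(J)$ that decompose $L$, we use the max-linear model of \cite{sta}. Let $Z=(Z_J)_{\emptyset\ne J\subset I}$ have independent standard $1$-Fr\'echet components, and put
$$
X_i:=\max_{J\,:\,i\in J}\beta(J)Z_J,\qquad i\in I.
$$
The vector $Z$ is simple max-stable, and the map $Z\mapsto X$ commutes with componentwise maxima and with positive scalar multiples. Hence $X$ is simple max-stable. The sets that meet $\{i,j\}$ have total weight $L_{i,i}+L_{j,j}-L_{i,j}$, so
$$
n\P[\max(X_i,X_j)>n]=n\big(1-e^{-(L_{i,i}+L_{j,j}-L_{i,j})/n}\big)\to L_{i,i}+L_{j,j}-L_{i,j}.
$$
For $i=j$ this says that $n\P[X_i>n]\to L_{i,i}$. Inclusion--exclusion for the events $\{X_i>n\}$ and $\{X_j>n\}$ now gives $\lambda_X(i,j)=L_{i,j}$.
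\end{proof}

\subsection{Proof for Section \ref{sec:NP}}

\begin{proof}[Proof of Corollary \ref{c:l1}]
Let $M=M(G)$, add a new point $o$ to $I$, and put
$$
d(o,i):=N,\qquad d(i,j):=2(N-M_{i,j}),\qquad i,j\in I.
$$
Distinct points of $I$ are at distance $2N-2$ or $2N$, except that $d(a,b)=6$. Since $N\ge3$, no distance exceeds $2N$, and any two sides of a triangle in $I$ add up to at least $2N$. A triangle through $o$ has two sides equal to $N$. Thus $d$ is a metric on $q=N+3$ points with integer values below $2q$.

A finite metric is $\ell_1$-embeddable if and only if it is a non-negative combination of the cut semi-metrics $(i,j)\mapsto|1_J(i)-1_J(j)|$ \citep[Proposition 4.2.2]{dl}. A set and its complement define the same cut, so it suffices to use sets $\emptyset\neq J\subset I$. Given coefficients $\beta(J)\geq0$, put $M':=\sum_J\beta(J)1_J1_J^\top$. The corresponding combination of cuts takes the value $M'_{i,i}$ at $(o,i)$ and the value $M'_{i,i}+M'_{j,j}-2M'_{i,j}$ at $(i,j)$. It therefore equals $d$ if and only if $M'=M$. By Proposition~\ref{p:color}, $d$ is $\ell_1$-embeddable if and only if $G$ is $3$-colorable.
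\end{proof}

\end{document}
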